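\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gcon}{\operatorname{Con}^\omega(G,d)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{clm*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Cut-points in asymptotic cones of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olshanskii, Osin and Sapir asked whether a finitely generated amenable group which is not virtually cyclic can have cut-points in all of its asymptotic cones. We prove that it can. More generally, every infinite finitely generated group is a Morse retract, with locally finite kernel, of a finitely generated group which has a Morse geodesic and cut-points in every asymptotic cone. We obtain elementary amenable groups with Morse elements and arbitrarily fast divergence, and residually finite amenable torsion groups with Morse geodesics.
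\end{abstract}

\tableofcontents

\section{Introduction}

Cut-points in asymptotic cones are a weak form of negative curvature. Following Dru\c tu and Sapir \cite{DS}, a finitely generated group is \emph{constricted} if all of its asymptotic cones have cut-points, and \emph{wide} if none of them does. Hyperbolic groups, relatively hyperbolic groups and groups acting acylindrically on trees are the standard sources of constricted groups \cite{DS,DMS}. On the other hand, a group which satisfies a law and is not virtually cyclic is wide \cite{DS}. This applies to solvable groups and to uniformly amenable groups, and Kleiner asked whether amenability alone rules out cut-points.

Olshanskii, Osin and Sapir answered Kleiner's question by constructing elementary amenable groups, not virtually cyclic, for which \emph{some} asymptotic cone is an $\R$-tree \cite[Section 3.5]{OOS}. They also found constricted groups without non-abelian free subgroups, including torsion groups. Morse geodesics in torsion groups were later studied by Fink \cite{Fink}. The constricted examples of \cite{OOS} come from graded small cancellation, which produces non-amenable groups. This left the following problem, posed in \cite[Section 7]{OOS}.

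\begin{quote}
\emph{Is there a finitely generated amenable group, not virtually cyclic, with cut-points in all of its asymptotic cones?}
\end{quote}

We know of no earlier solution. We show that the answer is yes, and that a locally finite extension suffices to make any infinite finitely generated group constricted.

\begin{thm*}[\ref{main}]
Let $Q$ be an infinite finitely generated group and $p$ a prime. There is a finitely generated group $G=N\rtimes Q$, where $N$ is an infinite locally finite $p$-group, such that
\begin{enumerate}[(i)]
\item every asymptotic cone of $G$ has cut-points;
\item $G$ has a bi-infinite Morse geodesic, and $Q$ is a Morse subgroup of $G$;
\item $G$ is residually finite if $Q$ is.
\end{enumerate}
\end{thm*}

\begin{cor*}[\ref{amenable}]
Every infinite finitely generated amenable group is a retract of a constricted amenable group which is not virtually cyclic. There is an infinite, finitely generated, residually finite, amenable $2$-group which is constricted and has a Morse geodesic.
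\end{cor*}

When $Q=\Z$, our groups are the amenable groups of \cite{OOS}, and the definition for general $Q$ is modelled on theirs. Thus those groups are themselves constricted for suitable parameters, which was left undecided in \cite{OOS}. In this case there is also no upper bound on the divergence.

\begin{thm*}[\ref{divergence}]
For every non-decreasing $\varphi\colon\N\to\N$ there is a $2$-generated, one-ended, elementary amenable, constricted group with a Morse element $t$ such that, for all large $R$, every path from $t^{-R}$ to $t^R$ which avoids the ball of radius $R/2$ about the identity is longer than $\varphi(R)$.
\end{thm*}

Our starting point is the method of Kent \cite{Kent}. He uses the normal form in an HNN extension or amalgamated product to separate the Cayley graph by cosets of an associated subgroup. He then carries the separation to the asymptotic cone, where a separating set of sublinear diameter becomes a cut-point. An amenable group has too few splittings for this to apply directly, and an infinite finitely generated torsion group has none. However, a path of linear length only sees one scale. We therefore use a different splitting at each scale, taken from a non-amenable group $G_n=N_n\rtimes Q$ which agrees with $G$ on a large ball.

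The amalgamated subgroups of $N_n$ are infinite in general, so a single separating set is not enough. As in the argument for acylindrical actions in \cite{DMS}, we use many separating sets and find two which a given path crosses in quick succession. The new point is that all the subgroups involved are retracts. Applying a retraction locates the crossing with an error that is linear in $n$ and does not depend on the defining relations of $G_n$. This uniformity allows us to treat every scale, including those at which new relations appear.

Two neighbouring questions are not settled here. One asks for a finitely presented amenable group, not virtually cyclic, with cut-points in some cone \cite[Section 7]{OOS}; see Remark \ref{notfp}. The other asks for an amenable group, not virtually cyclic, whose cones are all locally isometric to trees \cite[Section 2]{Sapir}.

\subsection{Definitions}

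We write $\Gamma(G)$ for the Cayley graph of a group $G$ with a specified finite generating set, and $\dist$ for its metric. Paths in $\Gamma(G)$ are edge paths, and $|\sigma|$ is the length of a path $\sigma$. Balls are open. The lower central series of a group $H$ is $H=\gamma_1(H)\geq\gamma_2(H)\geq\cdots$, and commutators are left-normed.

\begin{defn}[Asymptotic cones]
Let $\omega$ be a non-principal ultrafilter on $\N$ and let $d=(d_i)$ be positive numbers with $\lim^\omega d_i=\infty$. Consider the sequences $(g_i)$ in $G$ with $\lim^\omega\dist(1,g_i)/d_i<\infty$, with the pseudometric $\lim^\omega\dist(g_i,h_i)/d_i$. The associated metric space is the \emph{asymptotic cone} $\gcon$. It is geodesic and homogeneous. A point is a \emph{cut-point} if its complement is disconnected.
\end{defn}

\begin{defn}[Morse subsets]
A subset $Z$ of $\Gamma(G)$ is \emph{Morse} if for every $K$ there is an $M$ such that every $(K,K)$-quasi-geodesic with endpoints in $Z$ stays within distance $M$ of $Z$. An element of infinite order is \emph{Morse} if the cyclic subgroup it generates is undistorted and Morse.
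\end{defn}

\section{Locally finite extensions and their approximations}\label{extensions}

Fix a prime $p$ and an infinite group $Q$ with a finite symmetric generating set $S$. Distances and diameters in $Q$ refer to the left-invariant word metric $\dist_Q$. Let $c_0\leq c_1\leq\cdots$ be positive integers, to be chosen in Lemma \ref{choice}.

\begin{defn}\label{groups}
For $X\subset Q$ and $n\in\{0,1,2,\dots,\infty\}$, let $N_n(X)$ be the group with generators $a_x$, $x\in X$, and the following relations:
\begin{enumerate}[(a)]
\item $a_x^p=1$ for all $x\in X$;
\item $[a_{y_0},a_{y_1},\dots,a_{y_{c_k}}]=1$ for every integer $0\leq k\leq n$ and all $y_0,\dots,y_{c_k}\in X$, not necessarily distinct, with $\diam\{y_0,\dots,y_{c_k}\}\leq k$.
\end{enumerate}
Put $N_n=N_n(Q)$. The rule $qa_xq^{-1}=a_{qx}$ defines an action of $Q$ on $N_n$, and we put
$$G_n=N_n\rtimes Q,\qquad N=N_\infty,\qquad G=G_\infty .$$
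We give each of these semidirect products the generating set $S\cup\{a^{\pm1}\}$, where $a$ is the generator indexed by the identity of $Q$.
\end{defn}

The natural maps $G_0\to G_1\to\cdots\to G$ are surjective and do not increase distances. The group $G_n$ depends only on $c_0,\dots,c_n$.

\begin{lem}\label{retract}
For every $X\subset Q$, the group $N_n(X)$ embeds naturally in $N_n$. There is a retraction $\pi_X\colon N_n\to N_n(X)$ which kills $a_y$ for all $y\notin X$. If $X$ is finite and $\diam X\leq n$, then $N_n(X)$ is a finite $p$-group.
\end{lem}

\begin{proof}
A commutator with a trivial entry is trivial. Hence killing the generators indexed outside $X$ takes each relator of $N_n$ either to the identity or to a relator of $N_n(X)$. The resulting homomorphism is a left inverse to the natural map $N_n(X)\to N_n$.

If $X$ is finite and $k=\diam X\leq n$, then all commutators of weight $c_k+1$ in the generators of $N_n(X)$ vanish. So $N_n(X)$ is nilpotent. It is generated by finitely many elements of order $p$, and is therefore a finite $p$-group.
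\end{proof}

From now on we regard $N_n(X)$ as a subgroup of $N_n$. Note that $\pi_X$ is trivial on $N_n(Y)$ when $X\cap Y=\emptyset$, and that $N_n(\{x\})$ has order $p$.

\begin{lem}\label{amalgam}
Let $n<\infty$. Suppose that every point of $X\setminus Y$ is at distance greater than $n$ from every point of $Y\setminus X$. Then
$$N_n(X\cup Y)=N_n(X)*_{N_n(X\cap Y)}N_n(Y).$$
\end{lem}

\begin{proof}
A subset of $X\cup Y$ of diameter at most $n$ lies in $X$ or in $Y$. Thus each defining relator of $N_n(X\cup Y)$ is a defining relator of one of the two factors. By Lemma \ref{retract}, $N_n(X\cap Y)$ embeds in both factors.
\end{proof}

The next proof is the $p$-group version of a familiar argument for amalgams along retracts; compare \cite{BE}.

\begin{lem}\label{residual}
If $n<\infty$, then $N_n$ is residually a finite $p$-group. In particular $\bigcap_j\gamma_j(N_n)=1$.
\end{lem}

\begin{proof}
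Every element lies in a retract $N_n(X)$ with $X$ finite, so it suffices to treat these groups. We use induction on $|X|$. If $\diam X\leq n$, then Lemma \ref{retract} applies.

Otherwise choose $x,y\in X$ with $\dist_Q(x,y)>n$. Put
$$A_1=N_n(X\setminus\{x\}),\qquad A_2=N_n(X\setminus\{y\}),\qquad C=N_n(X\setminus\{x,y\}).$$
Then $A_i=K_i\rtimes C$, where $K_i$ is the kernel of the retraction of $A_i$ onto $C$. By Lemma \ref{amalgam},
$$N_n(X)=A_1*_CA_2=(K_1*K_2)\rtimes C .$$

Let $g=k_1\cdots k_rh$ be a non-trivial element, where $k_1\cdots k_r$ is reduced in $K_1*K_2$ and $h\in C$. By induction $A_1$ and $A_2$ are residually nilpotent. So there is a $j$ such that each non-trivial element among $k_1,\dots,k_r,h$ survives in the corresponding finite $p$-group $\bar A_i=A_i/\gamma_j(A_i)$. The retractions pass to these quotients. Thus $\bar A_i=\bar K_i\rtimes\bar C$, where $\bar C=C/\gamma_j(C)$ and $\bar K_i$ is the image of $K_i$. It follows that $g$ survives in
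$$H=(\bar K_1*\bar K_2)\rtimes\bar C .$$

The kernel $F$ of $\bar K_1*\bar K_2\to\bar K_1\times\bar K_2$ is a finitely generated free group, and it is normal of $p$-power index in $H$. The characteristic subgroups of $F$ of $p$-power index have trivial intersection. Hence $H$ is residually a finite $p$-group.
\end{proof}

\begin{defn}
For $n<\infty$, let $\rho_n$ be the least length of a non-trivial element in the kernel of $G_n\to G$. The sequence $(c_n)$ is \emph{fast} if $\rho_n/n\to\infty$.
\end{defn}

Thus every closed path in $\Gamma(G)$ of length less than $\rho_n$ lifts to a closed path in $\Gamma(G_n)$. For a fast sequence we put
$$\nu(\ell)=\min\{n \mid \rho_n>\ell\}.$$
This function is non-decreasing. Given $\epsilon>0$, we have $\rho_{\lceil\epsilon\ell\rceil}>\ell$ for all large $\ell$. Therefore
\begin{equation}\label{sublinear}
\nu(\ell)/\ell\to0\quad\text{as }\ell\to\infty .
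\end{equation}

\begin{lem}\label{choice}
Given $c_0,\dots,c_n$ and a number $r$, every sufficiently large $c_{n+1}$ ensures that $\rho_n>r$, whatever the later terms are. In particular, fast sequences exist.
\end{lem}

\begin{proof}
The kernel of $G_n\to G$ is the normal closure in $N_n$ of the relators (b) with $k>n$. So it lies in $\gamma_{c_{n+1}+1}(N_n)$. Only finitely many elements of $G_n$ have length at most $r$. By Lemma \ref{residual}, none of the non-trivial ones lies in this subgroup once $c_{n+1}$ is large.
\end{proof}

\begin{lem}\label{algebra}
The group $N$ is an infinite locally finite $p$-group. If $Q$ is residually finite, then so is $G$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{retract}, since the generators $a_x$ are distinct.

Suppose that $Q$ is residually finite. Give a finite quotient $\bar Q$ the word metric coming from $S$, and define $\bar N$ from $\bar Q$ as $N$ was defined from $Q$. Lemma \ref{retract} does not use that $Q$ is infinite, so $\bar N$ is finite. The map $Q\to\bar Q$ does not increase diameters, and hence it induces a homomorphism $G\to\bar N\rtimes\bar Q$.

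An element of $G\setminus N$ survives for a suitable $\bar Q$. A non-trivial element of $N$ lies in $N(X)$ for some finite $X$. Choose $\bar Q$ so that $X$ maps isometrically onto its image $\bar X$. Then $N(X)$ and $\bar N(\bar X)$ have the same presentation, and $\bar N(\bar X)$ embeds in $\bar N$. So this element survives as well.
\end{proof}

\section{Separating sets in the approximating groups}\label{separating}

Each vertex of $\Gamma(G_n)$ can be written uniquely as $fx$ with $f\in N_n$ and $x\in Q$. We call $f$ its \emph{configuration} and $x$ its \emph{position}. An edge labelled by $s\in S$ changes only the position. An edge labelled by $a^{\pm1}$, which we call an \emph{$a$-edge}, goes from $fx$ to $fa_x^{\pm1}x$.

\begin{lem}\label{delete}
Let $n\leq\infty$, and let $\tau$ be a path in $\Gamma(G_n)$ from $fx$ to $f'x'$.
\begin{enumerate}[(i)]
\item For every $X\subset Q$, we have $\dist\bigl(fx,\ f\pi_X(f^{-1}f')\,x\bigr)\leq2|\tau|$.
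\item If $\pi_{\{y\}}(f^{-1}f')\neq1$, then $\tau$ has an $a$-edge at position $y$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $f^{-1}f'=a_{y_1}^{\pm1}\cdots a_{y_r}^{\pm1}$, where $y_1,\dots,y_r$ are the positions of the successive $a$-edges of $\tau$. This gives (ii).

For (i), delete from the label of $\tau$ the letters of those $a$-edges whose position is not in $X$. This does not change the positions at which the other letters are read. Hence the new word, read from $fx$, leads to $f\pi_X(f^{-1}f')\,x'$. At most $\dist_Q(x,x')\leq|\tau|$ further letters from $S$ return the position to $x$.
\end{proof}

For the rest of this section $n$ is finite.

\begin{defn}
Let $\beta\colon Q\to\Z$ be $1$-Lipschitz. We abbreviate $N_n(\{x\mid\beta(x)<k\})$ to $N_n(\beta<k)$, and similarly for other conditions on $\beta$. A sequence $(b_k)_{k\in\Z}$ in $N_n$ is \emph{adapted} to $\beta$ if
$$b_k^{-1}b_{k+1}\in N_n(\beta=k)\quad\text{for all }k .$$
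The \emph{wall} $W_k$ of such a sequence is the set of vertices whose configuration lies in the coset $b_kN_n(k\leq\beta<k+n)$.
\end{defn}

For an adapted sequence and $k\leq k'$ we have $b_k^{-1}b_{k'}\in N_n(k\leq\beta<k')$. Consequently,
\begin{equation}\label{nested}
b_kN_n(\beta<k')=b_{k'}N_n(\beta<k')\quad\text{and}\quad b_kN_n(\beta\geq k)=b_{k'}N_n(\beta\geq k).
\end{equation}

The walls take the place of the separating cosets in \cite[Section 3]{Kent}.

\begin{lem}\label{wall}
A path in $\Gamma(G_n)$ whose initial configuration lies in $b_kN_n(\beta<k+n)$ and whose final configuration lies in $b_kN_n(\beta\geq k)$ meets $W_k$.
\end{lem}

\begin{proof}
Put $A=N_n(\beta<k+n)$, $B=N_n(\beta\geq k)$ and $C=N_n(k\leq\beta<k+n)$. A point with $\beta<k$ and a point with $\beta\geq k+n$ are at distance at least $n+1$. So $N_n=A*_CB$ by Lemma \ref{amalgam}.

In the Bass--Serre tree of this amalgam, the edge $fC$ joins the vertices $fA$ and $fB$. Assign to each vertex $fx$ of the path the edge $fC$. Every generator $a_x$ lies in $A$ or in $B$, so consecutive vertices are assigned edges with a common endpoint. The union of all these edges is a connected subgraph containing $b_kA$ and $b_kB$. It therefore contains the edge $b_kC$.
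\end{proof}

The following estimate is the heart of the paper. Observe that the numbers $c_k$ do not appear in it.

\begin{prop}\label{crossing}
Let $(b_k)$ be adapted to $\beta$, and let $u,v$ be integers such that
$$m=\Bigl\lfloor\frac{v-u}{n+1}\Bigr\rfloor\geq1 .$$
Let $\sigma$ be a path in $\Gamma(G_n)$ whose initial configuration lies in $b_uN_n(\beta<u)$ and whose final configuration lies in $b_vN_n(\beta\geq v)$. Then there is an integer $j$ with $u\leq j<v$ such that
\begin{enumerate}[(i)]
\item $\sigma$ passes within $2|\sigma|/m$ of the coset $b_jQ$;
\item if $b_j^{-1}b_{j+1}=a_y$ for some $y\in Q$, then $\sigma$ passes within $3|\sigma|/m$ of the vertex $b_jy$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k_i=u+i(n+1)$ for $0\leq i\leq m$, so that $k_i\leq v$.

\begin{clm*}
The path $\sigma$ passes, in this order, through vertices $g_0,\dots,g_m$ with $g_i\in W_{k_i}$.
\end{clm*}

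By (\ref{nested}), the final configuration of $\sigma$ lies in $b_{k_i}N_n(\beta\geq k_i)$ for every $i$. Lemma \ref{wall} gives $g_0$. Suppose that $g_i$ has been found and $i<m$. By (\ref{nested}), its configuration lies in $b_{k_{i+1}}N_n(\beta<k_{i+1})$. So Lemma \ref{wall} applies to the part of $\sigma$ which starts at $g_i$, and gives $g_{i+1}$. This proves the claim.

For some $i$, the subpath $\tau$ from $g_i=fx$ to $g_{i+1}=f'x'$ has length at most $|\sigma|/m$. Put $k=k_i$ and $j=k+n$, so that $k_{i+1}=j+1$. We can write
$$f=b_kz,\qquad f'=b_{j+1}z',$$
with $z\in N_n(k\leq\beta<j)$ and $z'\in N_n(\beta>j)$. Then
$$f^{-1}f'=\bigl(z^{-1}b_k^{-1}b_j\bigr)\cdot\bigl(b_j^{-1}b_{j+1}\bigr)\cdot z' .$$
The three factors lie in $N_n(\beta<j)$, $N_n(\beta=j)$ and $N_n(\beta>j)$ respectively.

Retracting onto $N_n(\beta<j)$ leaves only the first factor, which equals $f^{-1}b_j$. Lemma \ref{delete}(i) now gives
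$$\dist(g_i,\,b_jx)\leq2|\tau| ,$$
which proves (i).

Suppose that $b_j^{-1}b_{j+1}=a_y$. Then $\beta(y)=j$, and so $\pi_{\{y\}}(f^{-1}f')=a_y\neq1$. By Lemma \ref{delete}(ii), $\tau$ visits the position $y$. Hence $\dist(b_jx,b_jy)\leq\dist_Q(x,y)\leq|\tau|$, and (ii) follows.
\end{proof}

\section{Cut-points and Morse subsets}\label{cutpoints}

Throughout this section the sequence $(c_n)$ is fast.

Since $Q$ is infinite, its Cayley graph contains a bi-infinite geodesic $(x_k)_{k\in\Z}$ with $x_0=1$. Its Busemann function
$$\beta(x)=\lim_{k\to-\infty}\bigl(\dist_Q(x_k,x)+k\bigr)$$
is integer valued and $1$-Lipschitz, and $\beta(x_k)=k$. In each $N_n$, define $b_k$ for all $k\in\Z$ by
$$b_0=1,\qquad b_{k+1}=b_ka_{x_k}.$$
This sequence is adapted to $\beta$. Let $\lambda$ be the bi-infinite path with vertices
$$\lambda(2k)=b_kx_k,\qquad\lambda(2k+1)=b_{k+1}x_k .$$
We use the same letter for this path in every $\Gamma(G_n)$ and in $\Gamma(G)$. Note that $\lambda(0)=1$.

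\begin{lem}\label{geodesic}
The path $\lambda$ is a geodesic in $\Gamma(G)$, and $Q$ is isometrically embedded in $G$.
\end{lem}

\begin{proof}
Let $k<k'$. A path from $\lambda(2k)$ to $\lambda(2k')$ has at least $k'-k$ edges labelled by $S$. By Lemma \ref{delete}(ii), it also has an $a$-edge at each of the positions $x_k,\dots,x_{k'-1}$. So its length is at least $2(k'-k)$. The second assertion holds because the retraction $G\to Q$ does not increase distances.
\end{proof}

\begin{prop}\label{constricted}
Every asymptotic cone of $G$ has cut-points.
\end{prop}

\begin{proof}
Fix $\gcon$ and put $R_i=\lceil d_i\rceil$. Let $e$ be the point given by the constant sequence $1$, and let $e_\pm$ be the points given by $\lambda(\pm2R_i)$. By Lemma \ref{geodesic}, both $e_+$ and $e_-$ are at distance $2$ from $e$. We show that $e$ separates them. All statements involving $i$ hold $\omega$-almost surely, and $o(d_i)$ refers to $\omega$-limits.

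Suppose that $e_+$ and $e_-$ lie in one component of the complement of $e$. The cone is geodesic, so this component is path connected. Take a path in it from $e_-$ to $e_+$, and choose $\eta>0$ so that its distance from $e$ exceeds $3\eta$. Choose finitely many points along the path, including its endpoints, with consecutive distances less than $\eta$. Join representatives of consecutive points by geodesics. This gives a constant $\Lambda$ and paths $\sigma_i$ in $\Gamma(G)$ from $\lambda(-2R_i)$ to $\lambda(2R_i)$ such that
$$|\sigma_i|\leq\Lambda d_i\quad\text{and}\quad\dist(1,\sigma_i)\geq\eta d_i .$$

Put
$$n_i=\nu(|\sigma_i|+4R_i),\qquad v_i=\bigl\lceil\sqrt{(n_i+1)d_i}\,\bigr\rceil .$$
By (\ref{sublinear}), $n_i=o(d_i)$. Hence $v_i=o(d_i)$ and $n_i+1\leq v_i\leq R_i$.

The closed path formed by $\sigma_i$ and the segment of $\lambda$ between its endpoints is shorter than $\rho_{n_i}$. So $\sigma_i$ lifts to a path in $\Gamma(G_{n_i})$ from $\lambda(-2R_i)$ to $\lambda(2R_i)$. The lift has initial configuration $b_{-R_i}$ and final configuration $b_{R_i}$. It therefore satisfies the hypotheses of Proposition \ref{crossing} with $u=-v_i$, $v=v_i$ and $m\geq v_i/(n_i+1)$.

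By part (ii) of that proposition, the lift passes within $3(n_i+1)|\sigma_i|/v_i$ of a vertex $\lambda(2j)$ with $|j|\leq v_i$. Projecting back to $\Gamma(G)$, we obtain
$$\dist(1,\sigma_i)\leq2v_i+\frac{3(n_i+1)\Lambda d_i}{v_i}\leq(2+3\Lambda)v_i=o(d_i).$$
This contradicts $\dist(1,\sigma_i)\geq\eta d_i$.
\end{proof}

To prove the Morse property we allow the endpoints of the path to move.

\begin{lem}\label{return}
Let $Z\subset\Gamma(G)$ be either $Q$ or $\{\lambda(2k)\mid k\in\Z\}$, and let $E,n\geq0$ be integers. Let $\sigma$ be a path whose endpoints are within $E$ of $Z$ and at distance $\delta$ from each other. If
$$\delta\geq20(E+n+1)\quad\text{and}\quad3|\sigma|<\rho_n ,$$
then $\sigma$ passes within $18(n+1)|\sigma|/\delta$ of $Z$.
\end{lem}

\begin{proof}
Join the initial and terminal vertices of $\sigma$ to points $z,z'\in Z$ by paths of length at most $E$. Join $z$ to $z'$ by a geodesic in the Cayley graph of $Q$, or along $\lambda$, according to the choice of $Z$. By Lemma \ref{geodesic}, the resulting closed path has length at most $2(|\sigma|+2E)\leq3|\sigma|$. So it lifts to $\Gamma(G_n)$, and we choose the lift so that the last piece lies in $Q$, respectively on $\lambda$.

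We now specify a function $\beta$, an adapted sequence, and integers $k\leq k'$.
\begin{itemize}
\item If $Z=Q$, take $\beta=\dist_Q(z,\cdot)$ and the constant sequence $b_j=1$. Put $k=0$ and $k'=\dist_Q(z,z')$.
\item Otherwise keep the Busemann function and the sequence which defines $\lambda$. After reversing $\sigma$ if necessary, write $z=\lambda(2k)$ and $z'=\lambda(2k')$ with $k\leq k'$.
\end{itemize}
In both cases the lifts of $z$ and $z'$ have configurations $b_k$ and $b_{k'}$, and $\beta$ takes the values $k$ and $k'$ at their positions. Moreover $\delta\leq2(k'-k)+2E$.

Along a path of length at most $E$, the position moves by at most $E$. Thus the lift of $\sigma$ has initial configuration in $b_kN_n(\beta\leq k+E)$ and final configuration in $b_{k'}N_n(\beta\geq k'-E)$. By (\ref{nested}), these cosets are $b_uN_n(\beta<u)$ and $b_vN_n(\beta\geq v)$, where
$$u=k+E+1,\qquad v=k'-E .$$
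We have $v-u\geq\delta/2-3E-1\geq\delta/3\geq n+1$. So Proposition \ref{crossing} applies with
$$m\geq\frac{v-u}{2(n+1)}\geq\frac{\delta}{6(n+1)} .$$
Use part (i) if $Z=Q$ and part (ii) otherwise, and project to $\Gamma(G)$.
\end{proof}

\begin{prop}\label{morse}
Both $Q$ and $\lambda$ are Morse in $\Gamma(G)$.
\end{prop}

\begin{proof}
It suffices to show that the two sets $Z$ of Lemma \ref{return} are Morse. A quasi-geodesic is at bounded Hausdorff distance from an edge path $\sigma$, with the same endpoints, all of whose subpaths $\tau$ satisfy
\begin{equation}\label{tame}
|\tau|\leq K(\delta_\tau+1).
\end{equation}
Here $\delta_\tau$ is the distance between the endpoints of $\tau$. The positive integer $K$ and the Hausdorff distance depend only on the quasi-geodesic constants; see \cite[Lemma III.H.1.11]{BH}.

Let $\sigma$ be such a path with endpoints in $Z$, and let $M$ be the greatest distance from a vertex of $\sigma$ to $Z$. We derive a contradiction when $M$ is large in terms of $K$.

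Put $T=200K$. Choose a vertex of $\sigma$ at distance $M$ from $Z$. Let $\tau_0$ be the maximal subpath through it whose vertices are all at distance at least $M/T$ from $Z$. The endpoints of $\tau_0$ are within $\lceil M/T\rceil$ of $Z$, so $|\tau_0|\geq M$ for large $M$.

If $|\tau_0|\leq TM$, put $\tau=\tau_0$ and $E=\lceil M/T\rceil$. Otherwise let $\tau$ be a subpath of $\tau_0$ of length $TM$, and put $E=M$. In both cases the endpoints of $\tau$ are within $E$ of $Z$, and
$$M\leq|\tau|\leq TM,\qquad E\leq\frac{|\tau|}{200K}+1 .$$

Let $n=\nu(3TM+1)$. Then $3|\tau|<\rho_n$, and $n=o(M)$ by (\ref{sublinear}). For large $M$, inequality (\ref{tame}) gives
$$\delta_\tau\geq\frac{|\tau|}{2K}\geq20(E+n+1).$$
By Lemma \ref{return}, $\tau$ passes within $36K(n+1)$ of $Z$. This is less than $M/T$ for large $M$, contrary to the definition of $\tau_0$.
\end{proof}

\begin{thm}\label{main}
Let $Q$ be an infinite finitely generated group and $p$ a prime. There is a finitely generated group $G=N\rtimes Q$, where $N$ is an infinite locally finite $p$-group, such that
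\begin{enumerate}[(i)]
\item every asymptotic cone of $G$ has cut-points;
\item $G$ has a bi-infinite Morse geodesic, and $Q$ is a Morse subgroup of $G$;
\item $G$ is residually finite if $Q$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a fast sequence by Lemma \ref{choice}, and let $G$ be the group of Definition \ref{groups}. Apply Lemmas \ref{algebra} and \ref{geodesic} and Propositions \ref{constricted} and \ref{morse}.
\end{proof}

\section{Amenable groups and HNN extensions}\label{applications}

\begin{cor}\label{amenable}
Every infinite finitely generated amenable group is a retract of a constricted amenable group which is not virtually cyclic. There is an infinite, finitely generated, residually finite, amenable $2$-group which is constricted and has a Morse geodesic.
\end{cor}

\begin{proof}
Locally finite groups are amenable, and amenability is preserved by extensions. So the group $G$ of Theorem \ref{main} is amenable whenever $Q$ is. It is not virtually cyclic, because it contains the infinite torsion subgroup $N$.

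For the second assertion take $p=2$ and let $Q$ be the first Grigorchuk group. This is an infinite, finitely generated, residually finite $2$-group of subexponential growth, and hence it is amenable \cite{Grig}. An extension of a $2$-group by a $2$-group is a $2$-group.
\end{proof}

When $Q=\Z$, the approximating groups are HNN extensions with finite associated subgroups. A single separating coset is then enough, and it gives a much stronger bound.

\begin{thm}\label{divergence}
For every non-decreasing $\varphi\colon\N\to\N$ there is a $2$-generated, one-ended, elementary amenable, constricted group with a Morse element $t$ such that, for all large $R$, every path from $t^{-R}$ to $t^R$ which avoids the ball of radius $R/2$ about the identity is longer than $\varphi(R)$.
\end{thm}

\begin{proof}
Take $Q=\langle t\rangle$ infinite cyclic with $S=\{t^{\pm1}\}$, and write $a_i=t^iat^{-i}$. By Lemma \ref{retract}, the subgroup $P_n=\langle a_0,\dots,a_n\rangle$ of $G_n$ is finite. Let $\Delta_n$ be the greatest length in $G_n$ of an element of $P_n$. This number depends only on $c_0,\dots,c_n$. Since $a_n\in P_n$, Lemma \ref{delete}(ii) shows that $\Delta_n\geq n$.

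By Lemma \ref{choice}, we can choose $(c_n)$ inductively so that
$$\rho_n>n^2+\varphi(2\Delta_n)+4\Delta_n\quad\text{for all }n .$$
This sequence is fast. Hence $G=\langle a,t\rangle$ is constricted and $t$ is a Morse element. The group $G$ is (locally finite)-by-cyclic, so it is elementary amenable. It has no non-abelian free subgroups and is not virtually cyclic, so it is one-ended by Stallings' theorem.

\begin{clm*}
For $R\geq1$, every path in $\Gamma(G_{n+1})$ from $t^{-R}$ to $t^R$ passes within $\Delta_n$ of the identity.
\end{clm*}

Every defining relator of $N_{n+1}$ is conjugate under a power of $t$ to a relator of $P_{n+1}$. Thus
$$G_{n+1}=\bigl\langle P_{n+1},t\ \big|\ ta_it^{-1}=a_{i+1},\ 0\leq i\leq n\bigr\rangle .$$
This is an HNN extension, and one of its associated subgroups is $C=\langle a_0,\dots,a_n\rangle$. In its Bass--Serre tree, the edge joining $t^{-1}P_{n+1}$ to $P_{n+1}$ separates $t^{-R}P_{n+1}$ from $t^RP_{n+1}$. The edges of $\Gamma(G_{n+1})$ which map onto it are the $t$-edges ending in $C$. So the path meets $C$. Since $C$ is the image of $P_n$, its elements have length at most $\Delta_n$. This proves the claim.

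Now let $R>2\Delta_0$, and let $n$ be the largest integer with $2\Delta_n<R$. Then $R\leq2\Delta_{n+1}$. Suppose that $\sigma$ is a path in $\Gamma(G)$ from $t^{-R}$ to $t^R$ with $|\sigma|\leq\varphi(R)$. Together with the path labelled $t^{-2R}$, it forms a closed path of length at most
$$\varphi(2\Delta_{n+1})+4\Delta_{n+1}<\rho_{n+1}.$$
So $\sigma$ lifts to a path in $\Gamma(G_{n+1})$ from $t^{-R}$ to $t^R$. By the claim, $\sigma$ passes within $\Delta_n<R/2$ of the identity.
\end{proof}

\begin{rmk}
For $Q=\Z$, the locally finite kernel in Theorem \ref{main} cannot be replaced by an infinite kernel which is solvable or has finite exponent. The extension would then satisfy a law, and by \cite{DS} it would be wide unless it were virtually cyclic.
\end{rmk}

\begin{rmk}\label{notfp}
No finitely presented amenable group maps onto any of our groups $G$. Indeed, $G$ is the direct limit of the finitely generated groups $G_n$, so an epimorphism from a finitely presented group onto $G$ lifts to an epimorphism onto some $G_n$. By Lemma \ref{amalgam}, three generators $a_x,a_y,a_z$ whose indices are pairwise more than $n$ apart generate a free product of three groups of order $p$. Hence $G_n$ is not amenable. A finitely presented amenable example would therefore require a different construction.
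\end{rmk}

\end{document}
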